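\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\cl}{clique}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\WFA}{\mathrm{WFA}}
\newcommand{\cW}{\mathcal W}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{The work function algorithm on trees:\\A potential on $k+1$ points, a proof by pigeonhole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2021, Coester and Koutsoupias proved that the work function algorithm (WFA) for the $k$-server problem is $k$-competitive on multiray spaces, and on trees when $k=3$. The first proof is an intricate induction and the second a separate case analysis. Both results also follow from the recent proof of the $k$-server conjecture by Coester, Koutsoupias and Zbysi\'nski, which represents work functions by determinants over a valued field.

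We give a short and elementary proof that WFA is $k$-competitive on every tree, for every $k$. Our potential is a maximum over multisets of $k+1$ points, and we show that a maximizing multiset can always be made to contain the next request. The reason is the pigeonhole principle: when $k+1$ points are compared with $k$ servers, some branch of the tree holds more points than servers. The proof is self-contained and needs no algebra, no induction on $k$ and no case analysis.
\end{abstract}

\section{Introduction}

In the $k$-server problem of Manasse, McGeoch and Sleator~\cite{MMS88}, an algorithm controls $k$ servers in a metric space. It receives a sequence of points and has to bring a server to each of them before seeing the next, paying for the distance that the servers travel. No deterministic algorithm has a competitive ratio below $k$ on a space with more than $k$ points, and the \emph{$k$-server conjecture} asserts that the ratio $k$ can always be attained~\cite{MMS88}.

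On the line~\cite{CKPV91} and on trees~\cite{CL91}, this ratio is attained by the Double Coverage algorithm, whose analysis is short. The \emph{work function algorithm (WFA)}, which is defined on every metric space, proved much harder to analyze. Koutsoupias and Papadimitriou~\cite{KP95} showed that it is $(2k-1)$-competitive. The optimal ratio was then known only for a list of special cases:
\begin{itemize}
\item two servers~\cite{CL92}, and spaces of at most $k+2$ points~\cite{KP96,BK04};
\item the line and weighted stars~\cite{BK04};
\item multiray spaces, i.e., half-lines glued together at their origins~\cite{CK21};
\item three servers in the Manhattan plane~\cite{BCL02}, on trees~\cite{CK21} and on the circle~\cite{HZ22}.
\end{itemize}
Bartal and Koutsoupias~\cite{BK04} asked about general trees, and the multiray theorem of Coester and Koutsoupias~\cite{CK21} was the main step in that direction. Its proof expresses a potential in terms of leaves, establishes symmetry and monotonicity properties of this expression, shows by nested inductions that leaves are optimal, and finally trades a leaf for the last request.

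In September 2026, Coester, Koutsoupias and Zbysi\'nski~\cite{CKZ26} proved that WFA is $k$-competitive on all metric spaces. They construct a field of formal expressions with real exponents and independent coefficients, and maintain vectors over it whose determinants have the work function values as their valuations. Their potential is the least valuation of a maximal minor of a matrix in the symmetric square of the resulting vector space. To our knowledge, this has been the only proof for general trees.

\subsection{Our contribution}

We reprove and extend the two competitiveness theorems that were new in~\cite{CK21}.
\begin{enumerate}[(a)]
\item We show that on every tree metric, for every $k$ and every initial configuration $C_0$,
\[
\WFA\le k\cdot\OPT+\cl(C_0),
\]
where $\cl(C_0)$ is the sum of pairwise distances in $C_0$ (Theorem~\ref{thm:main}). This contains the theorems on multiray spaces and on three servers in trees, and the additive constant is the same as in~\cite{CKZ26}. Besides three classical facts about work functions, whose short proofs we include, the argument consists of a telescoping sum and one counting lemma about trees.
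\item We show that on trees our potential equals the one of~\cite{CK21} up to an additive constant. It follows that their potential, which models a lazy adversary, also works on all trees and for all $k$ (Theorem~\ref{thm:lazy}). This part is not needed for~(a).
\end{enumerate}
Our argument is specific to trees. It does not replace~\cite{CKZ26} on other spaces. Nor do we revisit the remaining parts of~\cite{CK21}, which rederive earlier results for other metrics and give a counterexample on the circle.

The ingredients of our potential are familiar. Minimizers come from~\cite{KP95}, and sums of pairwise distances appear in the potentials of~\cite{CDRS93,CKPV91,CL91}. The plan of making the request occur in an optimal choice of parameters follows~\cite{KP95,CK21}. What is new is to \emph{maximize} over $k+1$ points, so that it is the \emph{next} request that must be placed among them, and the proof that this is possible. We were led to this potential by asking what the determinants of~\cite{CKZ26} should reduce to on a tree, but we use no result from that paper.

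\subsection{Overview}
Section~\ref{sec:prelim} proves the classical facts that we need. Section~\ref{sec:pot} defines the potential and gives a criterion for $k$-competitiveness. Section~\ref{sec:trees} verifies the criterion on trees, which completes the proof of the main theorem. Section~\ref{sec:lazy} makes the comparison with the potential of~\cite{CK21}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Basic notation.}
Let $(M,d)$ be a metric space and write $xy$ for $d(x,y)$. Collections of points are multisets and are counted with multiplicity; $X+y$ and $X-x$ denote adding and removing one copy of a point. A \emph{configuration} is a multiset of $k$ points, and $d(X,Y)$ is the cost of a cheapest perfect matching between configurations $X$ and $Y$. Let $D(p,X):=\sum_{x\in X}px$, and let $\cl(X)$ be the sum of the distances over all unordered pairs in $X$. Then
\begin{equation}\label{eq:basic}
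D(p,X)\le D(p,Y)+d(X,Y)\qquad\text{and}\qquad \cl(X+p)=\cl(X)+D(p,X).
\end{equation}
We call $M$ a \emph{tree metric} if each of its finite subsets embeds isometrically into the vertex set of a finite tree with positive edge lengths. This allows unbounded spaces and requests in the interior of edges. In particular, every multiray space is a tree metric.

\paragraph{The work function algorithm (WFA).}
Fix an initial configuration $C_0$ and requests $r_1,\dots,r_T$. The \emph{work function} $w_t$ assigns to a configuration $X$ the least cost of starting in $C_0$, serving $r_1,\dots,r_t$ in order and ending in $X$. Thus $w_0(X)=d(C_0,X)$ and
\begin{equation}\label{eq:update}
w_t(X)=\min_{Y\ni r_t}\big[w_{t-1}(Y)+d(Y,X)\big].
\end{equation}
By the triangle inequality, work functions are $1$-Lipschitz with respect to $d$. Hence $w_t\ge w_{t-1}$, with equality on configurations that contain $r_t$. So \eqref{eq:update} remains true with $w_t(Y)$ in place of $w_{t-1}(Y)$.

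At time $t$, WFA moves to any configuration $C_t\ni r_t$ that minimizes $w_t(C_t)+d(C_{t-1},C_t)$. Its cost is $\WFA=\sum_t d(C_{t-1},C_t)$, and the optimal cost is $\OPT=\min_Xw_T(X)$.

\paragraph{Work functions as matchings.}
Give the points of $C_0$ time $0$, the request $r_i$ time $i$ for $i\le t$, and the points of $X$ time $t+1$. Form a bipartite graph $G(X)$ with one \emph{departure} vertex for each point of $C_0$ and each of these requests, and one \emph{arrival} vertex for each of these requests and each point of $X$. Join every departure to every strictly later arrival by an edge whose cost is their distance.

A perfect matching of $G(X)$ describes $k$ routes from $C_0$ to $X$ that serve the requests in order. Conversely, any solution gives a perfect matching of no greater cost: assign each request to one server that covers it, and skip all other stops. Therefore $w_t(X)$ is the least cost of a perfect matching of $G(X)$.

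In particular, restricting $M$ to the finitely many points of $C_0,\dots,C_T$ changes neither $\OPT$ nor the remaining work function values, and $C_0,\dots,C_T$ is still a run of WFA. We may therefore assume that $M$ is finite. In fact we only use that $M$ is compact, so that all minima and maxima below are attained.

\paragraph{Quasiconvexity.}
We need the following weak form of the quasiconvexity property of~\cite{KP95}. The proof is the standard alternating path argument.

\begin{lemma}[Exchange lemma]\label{lem:exchange}
Let $w$ be a work function, let $X,Y$ be configurations and let $y\in Y$. Then there is $x\in X$ with
\[
w(X)+w(Y)\ge w(X-x+y)+w(Y-y+x).
\]
\end{lemma}
\begin{proof}
Superimpose optimal matchings of $G(X)$ and $G(Y)$, keeping the vertices of $X$ distinct from those of $Y$ and identifying all other corresponding vertices. The vertices of $X$ and $Y$ have degree one and all others have degree two. So the component of $y$ is a path that alternates between the two matchings. Traversed from $y$, it enters departures by edges of the second matching and arrivals by edges of the first. Its other end is thus some $x\in X$. Swapping the edges of this path between the matchings yields perfect matchings of $G(X-x+y)$ and $G(Y-y+x)$ with the same total cost.
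\end{proof}

\subsection{Extended cost, minimizers and duality}

The \emph{extended cost} at time $t$ is $\nabla_t:=\max_X\,[w_t(X)-w_{t-1}(X)]$.

\begin{lemma}[Extended cost lemma~\cite{CL92}]\label{lem:ext}
$\WFA+\OPT\le\sum_{t=1}^T\nabla_t$.
\end{lemma}
\begin{proof}
By \eqref{eq:update} and the choice of $C_t$, we have $w_t(C_{t-1})=w_t(C_t)+d(C_{t-1},C_t)$. Hence
\[
d(C_{t-1},C_t)+w_t(C_t)-w_{t-1}(C_{t-1})\le\nabla_t.
\]
Sum over $t$, and use $w_0(C_0)=0$ and $w_T(C_T)\ge\OPT$.
\end{proof}

For a point $p$, define
\[
\mu_w(p):=\min_X\,\big[w(X)-D(p,X)\big].
\]
A configuration attaining this minimum is a \emph{minimizer of $w$ with respect to $p$}. We abbreviate $\mu_{w_t}$ to $\mu_t$. Since $w_t\ge w_{t-1}$, we have $\mu_t\ge\mu_{t-1}$ at every point.

\begin{lemma}[Duality lemma~\cite{KP95}]\label{lem:dual}
Let $t\ge1$ and $r=r_t$.
\begin{enumerate}[(i)]
\item For every point $p$, some minimizer of $w_t$ with respect to $p$ contains $r$.
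\item $\nabla_t\le\mu_t(r)-\mu_{t-1}(r)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), take any minimizer $X$ and choose $Y\ni r$ with $w_t(X)=w_t(Y)+d(Y,X)$. By \eqref{eq:basic}, $Y$ is a minimizer as well.

For (ii), let $Y\ni r$ be a minimizer of $w_t$ with respect to $r$, and let $X$ be any configuration. Apply Lemma~\ref{lem:exchange} to $w_{t-1}$ with $y=r$. For the resulting $x\in X$ we have $D(r,Y-r+x)=D(r,Y)+rx$, so
\begin{align*}
w_{t-1}(X)+\mu_t(r)&=w_{t-1}(X)+w_{t-1}(Y)-D(r,Y)\\
&\ge\big[w_{t-1}(X-x+r)+rx\big]+\big[w_{t-1}(Y-r+x)-D(r,Y-r+x)\big]\\
&\ge w_t(X)+\mu_{t-1}(r).\qedhere
\end{align*}
\end{proof}

\section{The potential}\label{sec:pot}

For a multiset $P$ of $k+1$ points of $M$, let
\[
\Psi_P(w):=\cl(P)+\sum_{p\in P}\mu_w(p),\qquad\qquad \Psi(w):=\max_{|P|=k+1}\Psi_P(w).
\]
Each $\Psi_P$ is nondecreasing in time, and by duality it pays for the extended cost of every request that falls into $P$. This gives the following criterion.

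\begin{theorem}\label{thm:criterion}
Suppose that for every work function $w$ on $M$ and every $r\in M$, there is $P\ni r$ with $\Psi(w)=\Psi_P(w)$. Then $\WFA\le k\cdot\OPT+\cl(C_0)$.
\end{theorem}
\begin{proof}
At time $t$, choose $P\ni r_t$ with $\Psi(w_{t-1})=\Psi_P(w_{t-1})$. By $\mu_t\ge\mu_{t-1}$ and Lemma~\ref{lem:dual},
\[
\Psi(w_t)-\Psi(w_{t-1})\ge\Psi_P(w_t)-\Psi_P(w_{t-1})\ge\mu_t(r_t)-\mu_{t-1}(r_t)\ge\nabla_t.
\]
So Lemma~\ref{lem:ext} gives $\WFA+\OPT\le\Psi(w_T)-\Psi(w_0)$, and it remains to bound these two values.

Let $w_T(X)=\OPT$ and $|P|=k+1$. For any point $x$, summing $pq\le px+xq$ over the pairs in $P$ gives $\cl(P)\le k\,D(x,P)$. Averaging over $x\in X$ yields $\cl(P)\le\sum_{p\in P}D(p,X)$. Since $\mu_T(p)\le\OPT-D(p,X)$ for each $p$, we obtain $\Psi(w_T)\le(k+1)\OPT$.

By \eqref{eq:basic}, $\mu_0(p)\ge-D(p,C_0)$ for each $p$. Taking $P=C_0+c$ for an arbitrary point $c$,
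\[
\Psi(w_0)\ge\big[\cl(C_0)+D(c,C_0)\big]-\big[2\cl(C_0)+D(c,C_0)\big]=-\cl(C_0).\qedhere
\]
\end{proof}

\section{Trees}\label{sec:trees}

The next lemma is the only step of the main proof that uses the tree.

\begin{lemma}[Pigeonhole lemma]\label{lem:pigeon}
In a tree metric, let $P$ be a multiset of $k+1$ points, $X$ a multiset of $k$ points and $r$ a point. Then $P$ can be written as $Q+p$ such that
\[
D(p,Q)-D(p,X)\le D(r,Q)-D(r,X).
\]
\end{lemma}
\begin{proof}
Embed all these points as vertices of a finite tree and root it at $r$. For a multiset $Y$, let $Y_v$ be its part in the subtree rooted at $v$, including $v$ itself. Call $v$ \emph{heavy} if $|P_v|>|X_v|$. The root is heavy, and by the pigeonhole principle every heavy vertex outside $P$ has a heavy child. So there is a downward path of heavy vertices from $r$ to some $p\in P$. Let $Q=P-p$. Then $|Q_v|\ge|X_v|$ for every $v$ on the path.

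For any multiset $Y$ of $k$ points, a step from a vertex $u$ to its child $v$ changes $D(\,\cdot\,,Y)$ by $(k-2|Y_v|)\cdot uv$. Therefore $D(\,\cdot\,,Q)-D(\,\cdot\,,X)$ does not increase along the path.
\end{proof}

\begin{lemma}\label{lem:anyr}
Let $M$ be a tree metric. For every $w$ and every $r\in M$, there is $P\ni r$ with $\Psi(w)=\Psi_P(w)$.
\end{lemma}
\begin{proof}
Let $P$ attain $\Psi(w)$, and let $X$ be a minimizer of $w$ with respect to $r$. Write $P=Q+p$ as in Lemma~\ref{lem:pigeon}. Then
\[
D(p,Q)+\mu_w(p)\le D(p,Q)+w(X)-D(p,X)\le D(r,Q)+w(X)-D(r,X)=D(r,Q)+\mu_w(r).
\]
Adding $\cl(Q)+\sum_{q\in Q}\mu_w(q)$ to both ends gives $\Psi_{Q+p}(w)\le\Psi_{Q+r}(w)$. So $Q+r$ also attains $\Psi(w)$.
\end{proof}

\begin{theorem}\label{thm:main}
On every tree metric, for every $k$ and any way of breaking ties,
\[
\WFA\le k\cdot\OPT+\cl(C_0).
\]
In particular, WFA is $k$-competitive on multiray spaces, and $3$-competitive for three servers on trees.
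\end{theorem}
\begin{proof}
Lemma~\ref{lem:anyr} is the hypothesis of Theorem~\ref{thm:criterion}.
\end{proof}

Lemma~\ref{lem:pigeon} is a combinatorial analogue of a classical estimate. If $f$ is a polynomial of degree $k$ over a non-Archimedean field and $P$ consists of $k+1$ distinct elements, then Lagrange interpolation gives $|f(r)|\le\max_{p\in P}|f(p)|\prod_{q\in P-p}|r-q|/|p-q|$. Taking logarithms yields the inequality of the lemma, with $X$ the roots of $f$ and $\log|a-b|$ in the role of the distance. Related exchange properties, for sets that maximize the sum of pairwise distances in an ultrametric, were proved by Grinberg and Petrov~\cite{GP21}.

\section{Relationship to the lazy adversary potential}\label{sec:lazy}

Coester and Koutsoupias~\cite{CK21} derive their theorems by showing that a different potential is minimized with the last request in a prescribed position. We now recover this statement too, for all trees. In this section, $M$ is a finite tree whose edges are line segments, such as a multiray space with finitely many truncated rays.

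\subsection{The potential of Coester and Koutsoupias}

For $x\in M$, add an \emph{antipode} $\bar x$ at distance $\Delta-xy$ from each $y\in M$, where $\Delta$ is twice the diameter of $M$. Writing $\bar x^i$ for $i$ copies of $\bar x$, the potential of~\cite{CK21} is
\begin{equation}\label{eq:CK}
\min_{x_1,\dots,x_k\in M}\ \sum_{i=0}^k w(\bar x_i^{\,i}+x_{i+1}+\dots+x_k).
\end{equation}
Every route to an antipode has a last stop in $M$. Hence for $S\subseteq M$ with $|S|=k-i$,
\[
w(\bar x^i+S)=i\Delta+\min_{Y\subseteq M,\ |Y|=i}\big[w(Y+S)-D(x,Y)\big].
\]
Let $w^x(Y):=w(Y+x)$. It follows that \eqref{eq:CK} equals $\Phi(w)+\binom{k+1}{2}\Delta$, where $\Phi$ is defined recursively by
\begin{equation}\label{eq:rec}
\Phi(w):=\min_{x\in M}\big[\mu_w(x)+\Phi(w^x)\big],
\end{equation}
with $\Phi(w):=w(\emptyset)$ once no arguments are left. The point $x$ in \eqref{eq:rec} plays the role of $x_k$.

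Let $\cW^j$ be the class of functions $Y\mapsto w_t(Y+S)$ on multisets of $j$ points, where $|S|=k-j$. We define $\mu$, minimizers and $\Psi$ on $\cW^j$ with $j$ in place of $k$. These functions are $1$-Lipschitz. They satisfy Lemma~\ref{lem:exchange} by the same proof, since the vertices of $S$ are shared by the two matchings. They also satisfy Lemma~\ref{lem:anyr}, whose proof used no property of work functions.

\subsection{The two potentials agree on trees}

\begin{lemma}\label{lem:persist}
Let $w\in\cW^j$, let $x$ belong to a minimizer $A$ with respect to $z$, and suppose that $z$ lies on the path from $x$ to $q$. For every minimizer $X$ with respect to $q$, there is $y\in X$ such that $X-y+x$ is also a minimizer with respect to $q$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:exchange} gives $y\in X$ with
\[
w(X-y+x)-w(X)\le w(A)-w(A-x+y)\le zx-zy\le qx-qy.
\]
The second inequality holds because $A$ is a minimizer, and the third because $qx=qz+zx$. The last expression equals $D(q,X-y+x)-D(q,X)$.
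\end{proof}

\begin{theorem}\label{thm:lazy}
For every $w\in\cW^j$, we have $\Phi(w)=\Psi(w)$. For $w=w_t$ with $t\ge1$, the minimum in \eqref{eq:CK} is attained with $x_k=r_t$.
\end{theorem}
\begin{proof}
We use induction on $j$. For $j=0$, both sides equal $w(\emptyset)$. For $j\ge1$, the induction hypothesis gives $\Phi(w)=\min_xF(x)$, where $F(x):=\mu_w(x)+\Psi(w^x)$.

Say that $q$ \emph{accepts} $x$ if some minimizer of $w$ with respect to $q$ contains $x$. By definition, $\mu_{w^x}(q)\ge\mu_w(q)+qx$, with equality if $q$ accepts $x$. So for every multiset $Q$ of $j$ points,
\[
\mu_w(x)+\Psi_Q(w^x)\ge\Psi_{Q+x}(w),
\]
with equality if all points of $Q$ accept $x$. Maximizing over $Q$ and using Lemma~\ref{lem:anyr}, we get $F(x)\ge\Psi(w)$ for all $x$. Equality holds provided that
\begin{equation}\label{eq:goal}
\text{$\Psi(w^x)$ is attained by some $Q$ all of whose points accept $x$.}
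\end{equation}
For $w=w_t$, every point accepts $r_t$ by Lemma~\ref{lem:dual}(i), which gives the second assertion. It remains to find, for an arbitrary $w\in\cW^j$, a point $x$ satisfying \eqref{eq:goal}.

Root $M$ anywhere and let $M_z$ be the subtree at $z$, including $z$. Consider the pairs $(z,x)$ such that $x\in M_z$ and $z$ accepts $x$. They form a compact set, which is nonempty because $z$ can be the root. Choose such a pair with $z$ farthest from the root. Let $B$ be the component of $M\setminus\{z\}$ that contains $x$, or $B=\emptyset$ if $x=z$. By Lemma~\ref{lem:persist}, every $q\notin B$ accepts $x$. So we may assume $B\ne\emptyset$, and it suffices to show that $\Psi(w^x)$ is attained by some $Q$ disjoint from $B$.

Let $q_1,q_2,\ldots\in B$ converge to $z$, and let $X_n$ be a minimizer of $w$ with respect to $q_n$. By the choice of $z$, $X_n$ is disjoint from $M_{q_n}$. A subsequence of the $X_n$ converges to a minimizer $X$ with respect to $z$. Every point of $B$ has a neighborhood that lies in $M_{q_n}$ for all large $n$, so $X$ is disjoint from $B$. By Lemma~\ref{lem:persist} with $q=z$, some $X-y+x$ is also a minimizer with respect to $z$. Then $Y=X-y$ is a minimizer of $w^x$ with respect to $z$, and it is disjoint from $B$. Hence for all $q\in B$,
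\[
\mu_{w^x}(q)\le w^x(Y)-D(q,Y)=\mu_{w^x}(z)-(j-1)\cdot qz.
\]
Replacing a point $q\in Q\cap B$ by $z$ lowers $\cl(Q)$ by at most $(j-1)\cdot qz$, so it does not lower $\Psi_Q(w^x)$. Doing this for all such points of an optimal $Q$ proves \eqref{eq:goal}.
\end{proof}

\section{Conclusion}

On trees, the optimality of WFA rests on the classical duality lemma and on the fact that $k+1$ points outnumber $k$ servers. For $k=1$, Lemma~\ref{lem:pigeon} states that $pq+rx\le\max\{px+rq,\ qx+rp\}$. This is the four-point condition that characterizes tree metrics, called quasiconcavity in~\cite{CK21}, so the lemma does not extend to other spaces. Whether the general theorem of~\cite{CKZ26} also has a proof without linear algebra is a question that we leave open.

\end{document}
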